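# Quantum Limit to the Single-Shot Readout of a Relaxing Cooper Pair Box

Claude

*Autonomous unpublished manuscript*

We have determined the highest fidelity with which the charge of a single Cooper-pair box (SCB) can be read in one shot, when the box relaxes in a time $T_1$ and the detector dephases it at a rate $\Gamma$. The optimization covers every memoryless detector, unlimited quantum storage and joint measurement of its output, and adaptive gate pulses that exchange the ground and excited charge states. At zero temperature the optimum has a closed form, with error $(1-\ln 2)/(2\Gamma T_1)$ at large $\Gamma T_1$. A controller that stores one bit attains it. We also obtain the exact optimum for a linear detector, such as the radio-frequency single electron transistor (RF-SET), under arbitrary unitary feedback and at any temperature. At zero temperature both errors lie below the floor recently established for linear readout at fixed bias, by a factor that grows as $\ln(\Gamma T_1)$. The work is entirely analytical.

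03.67.Lx, 03.65.Ta, 85.25.Cp, 85.35.Gv

Since coherent oscillations were first driven in an SCB with fast DC pulses [1], the RF-SET [2] has been developed to observe them in a single shot [3]. Duty et al. [4] and Guillaume et al. [5] followed the free evolution of the box with this detector. The latter group used an on-chip tank circuit, averaged over many pulses, and found $T_1=52\pm16$ ns. Relaxation during the measurement limits the contrast available in one shot. Gambetta et al. [6] constructed the optimal filter for a relaxing qubit and evaluated it numerically, and Refs. [7,8] extended this analysis. Very recently Bugu [9] obtained its performance exactly, which sets an error floor for a linear detector at fixed bias. Additional levels can lower the error [10]. Geller et al. [11] proposed to permute the levels adaptively during a measurement, and found optimal policies by exhaustive search for a few steps with classical outputs. For a qubit that does not relax, the quantum limit is the Helstrom bound [12], which adaptive measurements of successive probes can reach [13–15].

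This paper gives the corresponding limit for a box that does relax and whose fast gate remains available during the readout. We take the idea of adaptive exchanges from Ref. [11] and the probe measurements from Refs. [13–15]. The main new step is a converse that is exact for any number of steps. It shows that a quantum memory cannot improve on one classical bit, even though relaxation makes the competing states mixed. We then solve the problem for a linear detector and bound the cost of slow or imperfect pulses.

During the readout the box is biased far from the degeneracy point $N_g=1/2$. We therefore neglect Josephson mixing and identify the energy eigenstates with the charge states $n=0,1$. The box decays at a rate $\gamma_\downarrow$ and is excited at a rate $\gamma_\uparrow\le\gamma_\downarrow$, with $1/T_1=\gamma_\downarrow+\gamma_\uparrow$. A sudden DC step that reflects $N_g$ about $1/2$ interchanges the roles of ground and excited state without moving the charge. We call this step a reversal.

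The task is to report the initial charge. The fidelity is $F=1-P(1|0)-P(0|1)$, and the error for equal priors is $(1-F)/2$. A linear detector has two output levels separated by $\Delta I$ and white noise of one-sided density $S$. Its measurement rate $\Gamma_m=(\Delta I)^2/4S$ cannot exceed its dephasing rate $\Gamma$ [16]. At zero temperature and fixed bias, the best fidelity for such a detector is [9]

$$F_{\rm fix}=\frac{\nu^{\nu}e^{-\nu}}{\nu!},\qquad \nu=\frac{\gamma_\downarrow}{4\Gamma_m},\tag{1}$$

where $\nu!$ is the gamma function at $1+\nu$. For small $\nu$ the error is $(\nu/2)\ln(1/\nu)$ to leading order.

To describe a general memoryless detector we divide the readout into steps. In step $j$ the detector first emits a fresh probe in a state $w_n$ that depends on the present charge, with $|w_0^\dagger w_1|=f_j>0$. This is the factor by which the step would reduce a charge coherence. Mixed or partly lost probes are covered by giving the observer their purification. Next, with probability $\epsilon_j<1$, the box is reset to a charge that is independent of its previous charge. At zero temperature the reset is to the current ground state.

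The observer stores the probes in a quantum memory of any size. Between any two operations the observer may apply any quantum instrument to the memory. Depending on the outcomes so far, the observer may then reverse the bias or flip the charge with a $\pi$ pulse. The final report is based on an arbitrary measurement of the memory. Our main result is the following.

*Start from $(r,\tau)=(1,0)$ and apply, for each step in turn, the two maps*

$$\tau^2\to r^2-f_j^2(r^2-\tau^2),\qquad\text{then}\qquad r\to r-\epsilon_j(r-\tau).\tag{2}$$

*At any temperature, every strategy has $F$ at most equal to the final value of $\tau$. At zero temperature this value is attained.*

The proof follows half the difference between the two states that evolve from $n=0$ and $n=1$. For unnormalized memory vectors $u$ and $v$, we call

$$P=|n\rangle\langle n|\otimes uu^\dagger-|1-n\rangle\langle 1-n|\otimes vv^\dagger\tag{3}$$

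a pair, and we assign to it

$$r=\|u\|^2+\|v\|^2,\qquad m=2|u^\dagger v|,\qquad \tau=\sqrt{r^2-m^2},\qquad x=\tau/r .$$

On the span of $u$ and $v$, enlarged to two dimensions if necessary, $\Delta=uu^\dagger-vv^\dagger$ has eigenvalues $\lambda_+\ge0$ and $-\lambda_-\le 0$, with unit eigenvectors $e_\pm$. Its trace and determinant give $\lambda_++\lambda_-=\tau$, so $\tau$ is the trace norm of $\Delta$. The operator $\Sigma=uu^\dagger+vv^\dagger$ satisfies ${\rm tr}\,\Sigma=r$ and ${\rm tr}\,\Sigma\Delta=\|u\|^4-\|v\|^4=r(\lambda_+-\lambda_-)$. For $\tau>0$ these two equations fix the diagonal elements of $\Sigma$:

$$|e_\pm^\dagger u|^2+|e_\pm^\dagger v|^2=\frac{r\lambda_\pm}{\tau},\qquad |e_\pm^\dagger u|^2-|e_\pm^\dagger v|^2=\pm\lambda_\pm .\tag{4}$$

Fix a strategy for the operations that remain at some stage. We define the yield of an operator by applying those operations, tracing out the charge, and summing the trace norm over all outcome histories. The operations are linear, so the yield is subadditive. The initial half difference $(|0\rangle\langle0|-|1\rangle\langle1|)/2$ is a pair with $(r,\tau)=(1,0)$, and its yield bounds $F$ by Helstrom's inequality [12].

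We call a function $g$ admissible if it is continuous on $[0,1]$ and continuously differentiable on $(0,1]$, with $g(1)=1$ and $g'\ge0$, and if $g(x)/x$ and $g'(x)/x$ are both nonincreasing. Such a function obeys $g(x)\ge x$. In addition, $\phi(y)=g(\sqrt{1-y^2})$ is nonincreasing and concave, because $\phi'(y)=-y\,g'(x)/x$ with $x=\sqrt{1-y^2}$. We show by backward induction that at each stage there is an admissible $g$ such that every pair has yield at most $r\,g(x)$ under every strategy. After the last operation $g(x)=x$ will do.

The observer's operations leave $g$ unchanged. A flip only relabels $n$, and a reversal does not alter the pair. An instrument with Kraus operators $K_i$ produces pairs with vectors $K_iu$ and $K_iv$, for which $\sum_i r_i=r$ and $\sum_i m_i\ge m$. Jensen's inequality then gives $\sum_i r_i\,\phi(m_i/r_i)\le r\,\phi(m/r)$.

The emission of a probe preserves $r$ and multiplies $m$ by $f$. Before the emission the bound therefore holds with

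$$g_{\rm d}(x)=g(\tilde x),\qquad \tilde x=\sqrt{1-f^2(1-x^2)} .\tag{5}$$

This function is admissible, since $\tilde x$ is increasing, $\tilde x/x$ is nonincreasing, and $g_{\rm d}'(x)/x=f^2g'(\tilde x)/\tilde x$.

Relaxation is the only operation that turns a pair into something else. A thermal reset is a mixture of resets to a definite charge, so it suffices to treat one of these. Replacing $P$ by $-P$ if necessary, we may take the target to be the charge $n$ that carries $u$. The pair becomes

$$|n\rangle\langle n|\otimes A-|1-n\rangle\langle1-n|\otimes(1-\epsilon)vv^\dagger,\qquad A=uu^\dagger-\epsilon vv^\dagger .\tag{6}$$

Let $\hat r=r-\epsilon(r-\tau)$ and $\hat x=\tau/\hat r$. We claim that (6) has yield at most $\hat r\,g(\hat x)$. If $\tau=0$, then (6) equals $(1-\epsilon)P$ and the claim is immediate. Otherwise $\det A=\epsilon\det\Delta=-\epsilon\lambda_+\lambda_-$. Equation (4) gives $|e_+^\dagger v|^2=\lambda_+(r-\tau)/2\tau$, and since $A=\Delta+(1-\epsilon)vv^\dagger$,

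$$e_+^\dagger Ae_+=\lambda_+\frac{\hat r+\tau}{2\tau}.$$

We now set

$$A_1=A+\zeta\,e_-e_-^\dagger,\qquad \zeta=\frac{2\epsilon\tau\lambda_-}{\hat r+\tau}\le\epsilon\lambda_- ,\tag{7}$$

so that $\det A_1=\det A+\zeta\,e_+^\dagger Ae_+=0$. The operator $A_1-(1-\epsilon)vv^\dagger=\Delta+\zeta e_-e_-^\dagger$ has trace norm $\tau_1=\tau-\zeta$. Using $2\|v\|^2=r-\tau+2\lambda_-$ we also find

$$r_1\equiv{\rm tr}A_1+(1-\epsilon)\|v\|^2=\hat r-2\epsilon\lambda_-+\zeta=\hat r\,\frac{\tau_1}{\tau}.\tag{8}$$

Hence $2\,{\rm tr}A_1\ge r_1-\tau_1\ge0$. A singular Hermitian $2\times2$ matrix with nonnegative trace has the form $u_1u_1^\dagger$.

The operator (6) is therefore a sum of two pairs. One has the vectors $u_1$ and $\sqrt{1-\epsilon}\,v$, with weight $r_1$ and ratio $\tau_1/r_1=\hat x$. The other is $-\zeta|n\rangle\langle n|\otimes e_-e_-^\dagger$, with weight $\zeta$ and ratio one. Since $\hat r\,g(\hat x)\ge\tau$, their total yield is at most

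$$r_1\,g(\hat x)+\zeta\le\Big(\frac{\tau_1}{\tau}+\frac{\zeta}{\tau}\Big)\hat r\,g(\hat x)=\hat r\,g(\hat x),\tag{9}$$

as claimed. Before the relaxation the bound thus holds with $g_{\rm r}(x)=\rho\,g(\hat x)$, where $\rho=1-\epsilon+\epsilon x$ and $\hat x=x/\rho$. Both $\rho$ and $\hat x$ are nondecreasing in $x$, and

$$\frac{g_{\rm r}(x)}{x}=\frac{g(\hat x)}{\hat x},\qquad \frac{g_{\rm r}'(x)}{x}=\frac{\epsilon}{\rho}\,\frac{g(\hat x)}{\hat x}+\frac{1-\epsilon}{\rho^2}\,\frac{g'(\hat x)}{\hat x},$$

so $g_{\rm r}$ is admissible. This completes the induction. The substitutions that define $g_{\rm d}$ and $g_{\rm r}$ are the two maps in (2), which proves the upper bound.

To attain the bound at zero temperature, we measure each probe as soon as it is emitted. For each history the half difference then has the form $a|0\rangle\langle0|-b|1\rangle\langle1|$ with $a,b\ge0$. The next emission creates the pair $u=\sqrt a\,w_0$, $v=\sqrt b\,w_1$, and we measure the probe in the basis $e_\pm$ of this pair. By Eq. (4), both outcomes have the same ratio $|a-b|/(a+b)$, equal to the ratio $x$ of the pair, and their weights add up to $r$.

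After the outcome $+$ we make $n=0$ the ground state, and after the outcome $-$ we make $n=1$ the ground state. Relaxation then lowers both $a$ and $b$ by $\epsilon\min(a,b)$, which is the second map in (2). All histories thus share one ratio, and the sums of $a+b$ and $|a-b|$ over histories follow (2) exactly. Reporting the charge favored by the last outcome gives $F=\sum|a-b|=\tau$. The measurement basis depends only on the step number and the previous outcome, so the controller needs one bit and a clock. For $\epsilon_j=0$ the scheme reduces to that of Refs. [13–15].

Continuous readout corresponds to $f=e^{-\Gamma\delta t}$ and $\epsilon=1-e^{-\delta t/T_1}$ with $\delta t\to0$. The recursion becomes

$$\frac{d(x^2)}{dt}=2\Gamma(1-x^2)+\frac{2x^2(1-x)}{T_1},\qquad \frac{d\ln r}{dt}=-\frac{1-x}{T_1},\tag{10}$$

with $x(0)=0$ and $r(0)=1$. The first right-hand side is Lipschitz in $x^2$ and the second equation is a quadrature, so the recursion converges to the solution. The best fidelity after a time $t$ is $r(t)x(t)$. It increases with $t$, and $x$ tends to one. Dividing the two equations, we obtain the limit

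$$F_Q=\exp\left[-\int_0^1\frac{x\,dx}{x^2+\ell(1+x)}\right],\qquad \ell=\Gamma T_1 .\tag{11}$$

For large $\ell$ the error is $(1-\ln2)/(2\ell)+O(\ell^{-2})$.

The reversals are needed to reach this value, even with a perfect quantum memory. At fixed bias and zero temperature, let $\Omega_t$ be the state of all the probes if the box decays at time $t$. The phases can be chosen so that $\Omega_t^\dagger\Omega_{t'}=e^{-\Gamma|t-t'|}$. The observer must distinguish $\Omega_0\Omega_0^\dagger$ from $\varrho=\int_0^\infty e^{-t/T_1}\,\Omega_t\Omega_t^\dagger\,dt/T_1$.

The best fidelity is the single positive eigenvalue of their difference. It satisfies $\Omega_0^\dagger(F+\varrho)^{-1}\Omega_0=1$, or equivalently $1-F=\Omega_0^\dagger\varrho(F+\varrho)^{-1}\Omega_0$. Here $\Omega_0^\dagger\varrho\,\Omega_0=1/(1+2\ell)$, and the Schur test applied to the overlap kernel gives $\|\varrho\|\le2/\ell$. Every measurement at fixed bias therefore has

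$$\frac{1-F}{2}\ge\frac{\ell}{2(1+2\ell)(\ell+2)} .\tag{12}$$

At large $\ell$ this is $1/(4\ell)$, a factor of 1.63 above the error of Eq. (11).

An RF-SET does not offer a free choice of measurement basis, so we next solve the problem for a linear detector. Here we also allow the observer to rotate the qubit into arbitrary superpositions, using any bounded Hamiltonian and instantaneous pulses that depend on the past record. With $\mu=\gamma_\uparrow/4\Gamma_m$, define

$$W(\xi)=\xi^{\nu-\mu}\,e^{\nu(1-\xi)+\mu(1-1/\xi)},\qquad J=\int_0^1\Big(\nu+\frac{\mu}{\xi}\Big)W(\xi)\,d\xi .\tag{13}$$

*At any temperature and measurement rate, the supremum of the fidelity over all such strategies and all measurement times is*

$$F_L=\frac{1}{1+2J}.\tag{14}$$

*It is reached as the measurement time grows, using reversals alone, by always keeping the more probable initial charge in the ground state.*

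At zero temperature $J=\nu+O(\nu^2)$. The error is then $\nu+O(\nu^2)$, without the logarithm of Eq. (1).

To prove Eq. (14) we use the standard linear form of the conditional master equation [8,17], in which the normalized record $Y_t$ is a Wiener process under a reference measure. Write the half difference of the two unnormalized conditional states as $(q+\vec R\cdot\vec\sigma)/2$. Initially $q=0$ and $\vec R$ is the unit vector along $z$. The best decision at time $t$ gives $F=\mathbb E|q_t|$. Apart from rotations of $\vec R$, which change neither $q$ nor $R=|\vec R|$,

$$dq=kR_z\,dY,\qquad dR_z=kq\,dY-\frac{R_z-s\beta q}{T_1}\,dt,\qquad d\vec R_\perp=-\frac{\vec R_\perp}{T_2}\,dt .\tag{15}$$

Here $k^2=2\Gamma_m$, $\beta=(\gamma_\downarrow-\gamma_\uparrow)T_1$, and $s=\pm1$ is the direction of the bias. The transverse rate obeys $1/T_2\ge1/(2T_1)+\Gamma_m$.

The quantity $q$ is a martingale. If $R$ ever reaches $|q|$, the half difference becomes semidefinite and remains so. From then on $q$ keeps its sign and $\mathbb E|q|$ no longer changes. We may therefore stop the process at that time.

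For $R>|q|$ put $a=(R+|q|)/2$, $b=(R-|q|)/2$ and $\xi=b/a$. We consider the function $V(R,q)=a\,\psi(\xi)$, where

$$\psi(0)=1,\qquad \psi'(0)=-1,\qquad \psi''=C\,\frac{\nu\xi+\mu}{\xi^2}\,W,\qquad C=\frac{2}{1+2J}.\tag{16}$$

From Eq. (13), $W'=(1-\xi)(\nu\xi+\mu)W/\xi^2$, with $W(0^+)=0$ and $W(1)=1$. It follows that $\psi+(1-\xi)\psi'=CW$, because both sides vanish at zero and have the same derivative. In particular $V_R=CW/2\ge0$ and $\psi(1)=C$, where subscripts on $V$ denote derivatives.

We also have $\psi''=CW'+C(\nu+\mu/\xi)W$, which gives $\psi'(1)=-1+C(1+J)=C/2$. This makes $V_q$ vanish at $q=0$, so $V$ is twice continuously differentiable there. Convexity and $\psi'\le1$ give $|q|\le V\le R$. The initial value is $V(1,0)=C/2=F_L$. Finally, Eq. (16) implies

$$\frac{k^2}{2}\big(R^2V_{qq}+2Rq\,V_{qR}+q^2V_{RR}\big)=4\Gamma_m\,a\,\xi^2\psi''=V_R\,\frac{R-\beta|q|}{T_1}.\tag{17}$$

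Let $c=R_z/R$. Applying Itô's formula to Eq. (15) gives

$$dR=kqc\,dY+\Big[\frac{s\beta qc-Rc^2}{T_1}-(1-c^2)\Big(\frac{R}{T_2}-\frac{\Gamma_mq^2}{R}\Big)\Big]dt .$$

Combining this with Eq. (17), we find that the drift of $V$ is

$$V_R\Big[\frac{\beta\,(sqc-|q|c^2)}{T_1}-(1-c^2)\Big(\frac{R}{T_2}-\frac{\Gamma_mq^2}{R}\Big)\Big].\tag{18}$$

The first term in the bracket is at most $|c|(1-|c|)R/T_1$. The subtracted term is at least $(1-c^2)R/(2T_1)$, which is no smaller. The stopped process $V$ is thus a nonnegative supermartingale, and $\mathbb E|q_t|\le F_L$ for every strategy.

For $s={\rm sign}\,q$ and no rotations, Eq. (15) has Lipschitz coefficients, $c=1$, and the drift (18) vanishes. Since $V\le R$ has bounded moments on finite intervals, $\mathbb EV$ remains equal to $F_L$. The equation for $R$ shows that the time integral of $\mathbb E(R-|q|)$ for the stopped process is at most $T_1$. Therefore $\mathbb E(V-|q|)$ tends to zero along a sequence of times. Because $\mathbb E|q_t|$ is nondecreasing, it converges to $F_L$, and Eq. (14) is proved.

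The optimal rule can call for arbitrarily many reversals, but a simple rule with hysteresis comes close to it. Let $L=2kY$ be the integrated signal. The controller makes $n=0$ the ground state when $L$ reaches $h$, and $n=1$ when $L$ reaches $-h$. It stops when $|L|=H>h$ and reports the charge indicated by the sign. Suppose that each reversal acts after a delay $t_d$ and disturbs the charge with probability at most $p$. Then

$$\frac{1-F}{2}\le\frac{\nu h+p}{2}\coth\frac h2+\frac{\gamma_\downarrow t_d}{2}+\mu H+e^{-H}.\tag{19}$$

To see this, we couple the readout to a run in which the charge never changes. In that run $L$ drifts toward the correct sign with velocity $4\Gamma_m$ and has variance $8\Gamma_m t$. It ever falls back by a distance $d$ with probability $e^{-d}$, and it advances by $d$ in a mean time $d/4\Gamma_m$.

If the initial bias is correct, the mean number of episodes with the wrong bias is $e^{-h}/(1-e^{-2h})$. Each lasts $2h/4\Gamma_m$ on average. If the initial bias is wrong, there is a first episode of mean length $h/4\Gamma_m$, followed on average by $e^{-2h}/(1-e^{-2h})$ full episodes. Averaging over the two initial charges gives a mean time $(h/8\Gamma_m)\coth(h/2)$ in the excited state and $\frac12\coth(h/2)$ reversals.

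The delay lengthens only the initial wrong episode, which occurs with probability $1/2$. The mean duration of the run is at most $H/4\Gamma_m$, and it ends at the wrong threshold with probability at most $e^{-H}$. Adding the probabilities of a decay, a faulty reversal, an excitation and a wrong exit gives Eq. (19).

Table 1 compares the limits. At zero temperature and with $\Gamma_m=\Gamma$, a fidelity of 99% requires $\Gamma T_1\approx173$ according to Eq. (1), 49 according to Eq. (14), and 30 according to Eq. (11).

For $h=2$ the rule with hysteresis uses on average at most 0.66 reversals per shot. Take $\nu=10^{-3}$, $p=10^{-3}$ and $t_d=2\times10^{-3}\,T_1$, at zero temperature and large $H$. Equation (19) then bounds the error by $3.0\times10^{-3}$, below the floor of $3.65\times10^{-3}$ set by Eq. (1). For a box with $T_1=200\ \mu$s, as reported in Ref. [18], this delay is 400 ns. For the 52 ns box of Ref. [5] it would be 0.1 ns, so the practical gain is confined to longer-lived devices.

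These results assume two levels, Markovian relaxation, and a detector whose own response time is negligible. At nonzero temperature we have shown only that Eq. (11) is an upper bound. Rotations into charge superpositions bring no gain for a linear detector, but we have not determined whether they can help when combined with a quantum memory.

In conclusion, we have found the exact limit that relaxation places on the single-shot readout of a Cooper-pair box whose ground and excited states can be exchanged during the measurement. At zero temperature it depends only on $\Gamma T_1$, and it is reached without any quantum memory. A linear detector with $\Gamma_m=\Gamma$ and gate feedback comes within a factor of 1.63 of this limit in error at large $\Gamma T_1$, whereas at fixed bias the ratio grows without bound. The fast gate that prepares a superposition can therefore also raise the contrast with which its free evolution is observed.

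[1] Y. Nakamura, Yu. A. Pashkin and J. S. Tsai, Nature **398**, 786 (1999).

[2] R. J. Schoelkopf et al., Science **280**, 1238 (1998).

[3] A. Aassime et al., Phys. Rev. Lett. **86**, 3376 (2001).

[4] T. Duty, D. Gunnarsson, K. Bladh and P. Delsing, Phys. Rev. B **69**, 140503(R) (2004).

[5] A. Guillaume, J. F. Schneiderman, P. Delsing, H. M. Bozler and P. M. Echternach, Phys. Rev. B **69**, 132504 (2004).

[6] J. Gambetta, W. A. Braff, A. Wallraff, S. M. Girvin and R. J. Schoelkopf, Phys. Rev. A **76**, 012325 (2007).

[7] B. D'Anjou and W. A. Coish, arXiv:1311.2979.

[8] S. Ng and M. Tsang, arXiv:1405.7262.

[9] S. Bugu, arXiv:2612.03896. The parameter $\Lambda$ of that paper is $1/\nu$.

[10] B. D'Anjou and W. A. Coish, arXiv:1708.04991.

[11] S. Geller, D. C. Cole, S. Glancy and E. Knill, arXiv:2204.00710.

[12] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic, New York, 1976).

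[13] S. J. Dolinar, MIT Res. Lab. Electron. Q. Prog. Rep. **111**, 115 (1973).

[14] D. Brody and B. Meister, Phys. Rev. Lett. **76**, 1 (1996).

[15] A. Acín, E. Bagan, M. Baig, Ll. Masanes and R. Muñoz-Tapia, Phys. Rev. A **71**, 032338 (2005).

[16] A. N. Korotkov, Phys. Rev. B **60**, 5737 (1999).

[17] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[18] Z. Kim et al., Phys. Rev. Lett. **106**, 120501 (2011).

**Table 1:** Readout error $(1-F)/2$ at zero temperature for $\Gamma_m=\Gamma$, evaluated from the closed formulas.

| $\Gamma T_1$ | Linear detector, fixed bias, Eq. (1) | Any measurement, fixed bias, Eq. (12) | Linear detector with feedback, Eq. (14) | Quantum limit, Eq. (11) |
|---|---|---|---|---|
| 25 | $2.46\times10^{-2}$ | $\ge9.07\times10^{-3}$ | $9.76\times10^{-3}$ | $6.04\times10^{-3}$ |
| 250 | $3.65\times10^{-3}$ | $\ge9.90\times10^{-4}$ | $9.98\times10^{-4}$ | $6.13\times10^{-4}$ |
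| 2500 | $4.81\times10^{-4}$ | $\ge9.99\times10^{-5}$ | $1.00\times10^{-4}$ | $6.14\times10^{-5}$ |
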